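# A short proof of the tropical moment cone theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blekherman, Rincón, Sinn, Vinzant and Yu determined the tropicalization of the truncated moment cone of a semialgebraic set closed under coordinatewise multiplication. We prove their theorem directly from the definition, using Hölder's inequality, one separating hyperplane and an explicit atomic measure. Rational polyhedrality follows by comparing leading monomials. No valued fields, quantifier elimination or tropical convexity are needed. We also show that their companion theorem on pseudo-moments needs a correction, and we give a short proof of the corrected statement.

## 1. Introduction

### The theorem

For $X\subseteq\mathbb R^n_{\ge0}$ put $X_+=X\cap\mathbb R^n_{>0}$. As in [BRSVY, §2.1], the *tropicalization* of $X$ is the logarithmic limit set
$$\operatorname{trop}(X)=\lim_{t\to\infty}\log_t X_+ .$$
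To show that this limit exists and equals a closed set $Y$, it suffices to check two things:

* **(i)** $\log_tX_+\subseteq Y$ for all $t>1$;
* **(ii)** $\operatorname{dist}(y,\log_tX_+)\to0$ as $t\to\infty$, for every $y\in Y$.

A set has the *Hadamard property* if it is closed under coordinatewise multiplication. The dual of a cone $T$ is $T^\vee=\{w:\langle u,w\rangle\ge0\text{ for all }u\in T\}$. We write $\mathbb N=\{0,1,2,\dots\}$.

Let $A\subset\mathbb N^n$ be finite and nonempty. The *moment cone* $M_A(S)\subseteq\mathbb R^A$ consists of the vectors $\left(\int x^a\,d\mu\right)_{a\in A}$, where $\mu$ is a nonnegative Borel measure supported on $S$ for which these integrals are finite. In [BRSVY] the same symbol also denotes the closure of this cone. Our proof covers both meanings.

**Theorem 1** ([BRSVY, Theorem 4.2]). *Let $S\subseteq\mathbb R^n_{\ge0}$ be a nonempty semialgebraic set with the Hadamard property such that $S\subseteq\overline{S_+}$. Then $\operatorname{trop}(M_A(S))$ is the set $K$ of functions $h:A\to\mathbb R$ satisfying*
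$$\sum_{a\in A}\lambda_a h(a)\ge h(b)\qquad\text{for all }b\in A\text{ and }\lambda\in\Lambda_b, \tag{1}$$
*where*
$$\Lambda_b=\Big\{\lambda\in\mathbb R^A_{\ge0}:\ \sum_a\lambda_a=1,\ \ \sum_a\lambda_a a-b\in\operatorname{trop}(S)^\vee\Big\}.$$
*Moreover, $K$ is a rational polyhedral cone.*

Nonemptiness of $S$ is implicit in [BRSVY]. All references to that paper are to its arXiv version.

### Previous proofs

The proof in [BRSVY] has four ingredients.

1. Logarithmic limit sets are identified with images under a valuation of a real closed field [Ale, JSY].
2. Over that field, tropicalization ignores closures [JSY] and commutes with conical hulls [AGS19]. Together with the description of the closed moment cone by point evaluations, this shows that $\operatorname{trop}(M_A(S))$ is a tropical conical hull [BRSVY, Lemma 4.1].
3. A tropical conical hull is an intersection of Minkowski sums [HLS, LS]. Dualizing this formula and examining extreme rays gives (1) [BRSVY, Proposition 2.1 and Theorem 3.14].
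4. Polyhedrality comes from the structure theorem for tropicalizations of semialgebraic sets. That theorem is proved by o-minimal methods in [Ale] and by quantifier elimination in valued fields in [AGS20].

The closest later work I know is by Acevedo, Blekherman, Debus and Riener [ABDR, §5]. They commute tropicalization with conical hulls for sets with the Hadamard property that need not be semialgebraic. Their argument uses convexity of the solution sets of certain homogeneous binomial inequalities, but it still passes through tropical conical hulls and their duals. Recent work of Baldi and Kummer on binomial inequalities [BK] still obtains polyhedrality from the structure theorem.

### What is new

Sections 2 and 3 prove all of Theorem 1 without any of the four ingredients. The only outside facts used are Hölder's inequality, separation of disjoint convex sets in Euclidean space, and the Minkowski–Weyl theorem.

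There are two simplifications.

* Given $h\in K$, we write down a measure with at most $|A|$ atoms whose logarithmic moments approximate $h$. No tropical hull has to be formed or dualized.
* Because $\operatorname{trop}(S)$ is convex, it is determined by its generic points. At these points the signs of the defining polynomials can be read from their leading terms. This replaces the structure theorem.

Section 4 treats the companion theorem on pseudo-moments. It gives a counterexample to the stated version, a formula valid without the original semigroup hypothesis, and a condition under which the original formula holds.

Several individual ideas are known. Lemma 2 is [BRST, Lemma 2.2], and we reprove it. Step 1 is an integral form of the convexity observation in [ABDR]. Step 2 is the classical argument for Ville's theorem of the alternative; similar dualities occur in work on circuit polynomials [DNT, MNT]. Realizing a maximum by a sum of high powers, as in Step 3, appears in [BR].

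## 2. Proof that $\operatorname{trop}(M_A(S))=K$

This section does not use semialgebraicity. Let $T$ be the closed convex cone generated by $\log S_+$.

**Lemma 2.** *We have $\operatorname{trop}(S)=T$. For each $u\in T$ there are points $x(t)\in S_+$ with $\log_tx(t)\to u$ as $t\to\infty$.*

*Proof.* Condition (i) is clear. Let $u=\sum_{i=1}^k c_i\log s_i$ with $k\ge1$, $s_i\in S_+$ and $c_i\ge0$. The coordinatewise product $x(t)=\prod_i s_i^{\,1+\lfloor c_i\log t\rfloor}$ lies in $S_+$, and $\log_tx(t)\to u$. Such $u$ are dense in $T$, so (ii) holds for every $u\in T$. The second assertion restates (ii). ∎

The set $K$ is closed. We check (i) and (ii) for $X=M_A(S)$ and $Y=K$.

**Step 1: logarithms of moments lie in $K$.** Let $\lambda\in\Lambda_b$. For $x\in S_+$ we have $\log x\in T$, so $\langle\log x,\sum_a\lambda_aa-b\rangle\ge0$. That is,
$$x^b\le\prod_a(x^a)^{\lambda_a},$$
where factors with $\lambda_a=0$ are omitted. By continuity this holds on $\overline{S_+}\supseteq S$. For every moment vector $m$, Hölder's inequality now gives
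$$m_b\le\int\prod_a(x^a)^{\lambda_a}\,d\mu\le\prod_a m_a^{\lambda_a}.$$
The inequality between the outer terms persists on the closure of the moment cone. Taking logarithms proves (i).

**Step 2: approximate supporting slopes.** Fix $h\in K$ and $\varepsilon>0$. We claim that for each $b\in A$ there is $u_b\in T$ with
$$h(b)+\langle u_b,a-b\rangle<h(a)+\varepsilon\qquad\text{for all }a\in A. \tag{2}$$
Otherwise the convex set
$$\big\{\big(h(a)+\varepsilon-h(b)-\langle u,a-b\rangle\big)_{a\in A}:\ u\in T\big\}$$
misses the open positive orthant. Separating the two sets gives a nonzero $\lambda\in\mathbb R^A_{\ge0}$ that pairs nonpositively with every point of the first. Normalize it so that $\sum_a\lambda_a=1$. Then
$$\sum_a\lambda_ah(a)+\varepsilon-h(b)\le\Big\langle u,\sum_a\lambda_aa-b\Big\rangle\qquad\text{for all }u\in T.$$
A linear form that is bounded below on a cone is nonnegative on it, so $\lambda\in\Lambda_b$. Setting $u=0$ now contradicts (1).

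**Step 3: one atom for each exponent.** By Lemma 2, choose $x_b(t)\in S_+$ with $\log_tx_b(t)\to u_b$. The measure
$$\mu_t=\sum_{b\in A}\frac{t^{h(b)}}{x_b(t)^{b}}\;\delta_{x_b(t)}$$
has moments
$$m_a(t)=\sum_{b\in A}t^{h(b)}x_b(t)^{a-b}=\sum_{b\in A}t^{\,h(b)+\langle u_b,a-b\rangle+o(1)}.$$
The term $b=a$ is exactly $t^{h(a)}$. By (2), every term is $o(t^{h(a)+\varepsilon})$. Hence, for all large $t$,
$$h(a)\le\log_tm_a(t)\le h(a)+\varepsilon\qquad\text{for all }a\in A.$$
Since $\varepsilon$ was arbitrary, (ii) holds. Thus $\operatorname{trop}(M_A(S))=K$. ∎

## 3. Proof that $K$ is rational polyhedral

**Lemma 3.** *The cone $T$ is rational polyhedral.*

*Proof.* Since $S$ is semialgebraic, membership in $S$ is determined by the signs ($+$, $0$ or $-$) of finitely many polynomials $f_j$. Let $E\subset\mathbb N^n$ be the set of exponents occurring in them.

Partition $\mathbb R^n$ into *cells* according to the ordering, including ties, of the numbers $\langle\alpha,u\rangle$ for $\alpha\in E$. There are finitely many cells, and their closures are rational polyhedral cones.

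Call $u\in T$ *generic* if every tie $\langle\alpha,u\rangle=\langle\beta,u\rangle$ at $u$ holds on all of $T$. If a hyperplane does not contain the convex set $T$, its complement is open and dense in $T$. So the generic points are dense in $T$.

We claim that if $u\in T$ is generic, then every $v$ in the cell of $u$ lies in $T$. Take $x(t)\in S_+$ with $\log_tx(t)\to u$, and compare it with the curve $t^v=(t^{v_1},\dots,t^{v_n})$. Group the monomials $x^\alpha$ of $f_j$ by the value of $\langle\alpha,u\rangle$. Monomials in the same group agree at $t^v$. They also agree at $x(t)$, because $u$ is generic and $\log x(t)\in T$. Along either curve, the ratio of a monomial in a higher group to one in a lower group tends to infinity.

So along both curves the eventual sign of $f_j$ is the sign of the coefficient sum of the highest group whose sum is nonzero. If there is no such group, $f_j$ vanishes on both curves. Since $x(t)\in S$, it follows that $t^v\in S$ for large $t$. Hence $v\in T$, as claimed.

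As $T$ is closed, it is the union of the closures of the cells of its generic points. As $T$ is a convex cone, it is generated by the finitely many rational generators of these closures. ∎

By Lemma 3, each $\Lambda_b$ is cut out of a simplex by finitely many rational linear inequalities, so it is a rational polytope. Inequality (1) is affine in $\lambda$, so it need only be imposed at the vertices of $\Lambda_b$. Thus $K$ is a rational polyhedral cone. This completes the proof of Theorem 1. ∎

## 4. The companion theorem on pseudo-moments

This section is independent of Sections 2 and 3.

Let $g_i=x^{a_i}-x^{b_i}$, for $1\le i\le r$, be nonzero binomials, and put $w_i=a_i-b_i$ and $g_0=1$. Let
$$S=\{x\in\mathbb R^n_{\ge0}:g_i(x)\ge0\text{ for all }i\}.$$
For every $t>1$ we have $\log_tS_+=\{u:\langle w_i,u\rangle\ge0\text{ for all }i\}$. So $\operatorname{trop}(S)^\vee$ is the cone generated by the $w_i$. Put $N=\operatorname{trop}(S)^\vee\cap\mathbb Z^n$.

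Write $|u|=\sum_ju_j$ and $\Delta_d=\{u\in\mathbb N^n:|u|\le d\}$. The truncated quadratic module $\mathrm{QM}_d$ of [BRSVY] is the convex cone generated by the polynomials $x^cp^2g_i$ of degree at most $d$, where $c\in\mathbb N^n$, $p\in\mathbb R[x]$ and $0\le i\le r$. (They take $c\in\{0,1\}^n$; even powers can be absorbed in $p^2$.) We identify $m\in\mathbb R^{\Delta_d}$ with the linear functional $\ell_m(x^u)=m_u$. The *pseudo-moment cone* is $\mathrm{QM}_d^\vee\subseteq\mathbb R^{\Delta_d}_{\ge0}$.

Consider three conditions on $h:\Delta_d\to\mathbb R$. In each, all arguments of $h$ are required to lie in $\Delta_d$.

* **(M)** $h(u)+h(v)\ge2h(w)$ whenever $u+v=2w$.
* **(G)** $h(a_i+c)\ge h(b_i+c)$ for $1\le i\le r$ and $c\in\mathbb N^n$.
* **(G′)** $h(u)\ge h(v)$ whenever $u-v\in N$.

Theorem 5.7 of [BRSVY] assumes that $S$ is full-dimensional, that $S\subseteq\overline{S_+}$, and that the $w_i$ generate the semigroup $N$. It asserts that (M) and (G′) then define $\operatorname{trop}(\mathrm{QM}_d^\vee)$. Example 5 shows that this can fail for every $d\ge1$. The correct general statement has (G) in place of (G′).

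**Theorem 4.** *If $S$ is full-dimensional, then for every $d\ge0$ the set $\operatorname{trop}(\mathrm{QM}_d^\vee)$ is the rational polyhedral cone defined by (M) and (G).*

The principle that $2\times2$ minors govern tropical positive semidefiniteness is due to Yu [Yu]; see also [AGS20, BRST]. We use it in the form of diagonal dominance, with an explicit lift.

*Proof.* (i) Let $m\in\mathrm{QM}_d^\vee$ be positive. If $u+v=2w$, write $u=c+2\alpha$ and $v=c+2\beta$ with $c\in\{0,1\}^n$. For all real $s$,
$$0\le\ell_m\big(x^c(sx^\alpha-x^\beta)^2\big)=s^2m_u-2sm_w+m_v,$$
so $m_um_v\ge m_w^2$. Also $m_{a_i+c}-m_{b_i+c}=\ell_m(x^cg_i)\ge0$ for each pair in (G). Thus $\log_tm$ satisfies (M) and (G).

(ii) Since $S$ has interior points, it contains a positive point at which every $g_i$ is positive. The logarithm $z$ of this point satisfies $\langle z,w_i\rangle>0$ for all $i$. Let $L$ be the number of points of $\Delta_d$, and put
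$$q(u)=\log(2L)\,\|u\|_2^2+R\langle z,u\rangle .$$
Choose $R$ so large that $q(a_i+c)-q(b_i+c)\ge\log3$ for the finitely many pairs in (G).

Given $h$ satisfying (M) and (G), and $t>1$, define
$$m_u=t^{h(u)}e^{q(u)}.$$
Then $\log_tm\to h$, so it remains to show that $m\in\mathrm{QM}_d^\vee$.

If $u+v=2w$ and $u\ne v$, then $\tfrac12(q(u)+q(v))-q(w)=\log(2L)\|u-w\|_2^2\ge\log(2L)$. So (M) and (G) give
$$m_w\le\frac{\sqrt{m_um_v}}{2L},\qquad m_{a_i+c}\ge3\,m_{b_i+c}. \tag{3}$$
Let $p=\sum_\alpha p_\alpha x^\alpha$ with $\deg(x^cp^2)\le d$, and put $D_c=\sum_\alpha p_\alpha^2m_{c+2\alpha}$. The polynomial $p$ has at most $L$ terms. By (3) and Cauchy–Schwarz,
$$\big|\ell_m(x^cp^2)-D_c\big|\le\frac1{2L}\Big(\sum_\alpha|p_\alpha|\sqrt{m_{c+2\alpha}}\Big)^2\le\frac{D_c}2 .$$
In particular $\ell_m(x^cp^2)\ge0$. If $i\ge1$ and $\deg(x^cp^2g_i)\le d$, the same estimate applies with $c+a_i$ and with $c+b_i$ in place of $c$. By (3),
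$$\ell_m(x^cp^2g_i)\ge\tfrac12D_{c+a_i}-\tfrac32D_{c+b_i}\ge0 .$$
Hence $m\in\mathrm{QM}_d^\vee$. ∎

**Example 5.** Take $g_1=1-y$ and $g_2=y^2-x$. The set $S=\{0\le y\le1,\ 0\le x\le y^2\}$ is full-dimensional and equals $\overline{S_+}$. The vectors $w_1=(0,-1)$ and $w_2=(-1,2)$ form a basis of $\mathbb Z^2$, so they generate $N$. All hypotheses of [BRSVY, Theorem 5.7] therefore hold.

For $d\ge1$, let $h$ equal $1$ at $(d,0)$ and $0$ elsewhere on $\Delta_d$. It satisfies (M), because $(d,0)$ is a vertex of the convex hull of $\Delta_d$. A violation of (G) would require $b_i+c=(d,0)$. This is impossible for $i=1$. For $i=2$ it forces $a_2+c=(d-1,2)\notin\Delta_d$.

So $h\in\operatorname{trop}(\mathrm{QM}_d^\vee)$ by Theorem 4. But $(0,0)-(d,0)=d(2w_1+w_2)\in N$ and $h(0,0)<h(d,0)$. Thus (G′) fails.

The obstruction is that a decomposition of $u-v$ into generators need not give a path from $u$ to $v$ inside $\Delta_d$. A stronger generation hypothesis, of the kind familiar from Graver bases, removes it.

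**Corollary 6.** *Let $S$ be full-dimensional. Suppose that for every closed orthant $O$, the monoid $N\cap O$ is generated by vectors $w_i$ for which $a_i$ and $b_i$ have disjoint supports. Then (M) and (G′) define $\operatorname{trop}(\mathrm{QM}_d^\vee)$ for every $d\ge0$.*

*If $S\subseteq\overline{S_+}$, this hypothesis can always be met by adding finitely many redundant binomial inequalities, independent of $d$.*

*Proof.* Clearly (G′) implies (G). Conversely, assume (G), and let $u,v\in\Delta_d$ with $u-v\in N$. Write $u-v$ as a sum of the given generators of $N\cap O$, where $O$ is an orthant containing $u-v$. Subtract them from $u$ one at a time, taking first those that lower the degree.

Each coordinate moves monotonically from $u$ to $v$, and the degree never exceeds $\max(|u|,|v|)$. So the path stays in $\Delta_d$. Since the supports are disjoint, each step goes from $a_i+c$ to $b_i+c$, where $c\in\mathbb N^n$ is the coordinatewise minimum of its endpoints. Hence $h(u)\ge h(v)$, and Theorem 4 gives the first claim.

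By Gordan's lemma, each $N\cap O$ is finitely generated. For each nonzero generator $w$, with positive and negative parts $w^+$ and $w^-$, add the inequality $x^{w^+}-x^{w^-}\ge0$. It holds on $S_+$, and hence on $S\subseteq\overline{S_+}$. ∎

## References

[ABDR] J. Acevedo, G. Blekherman, S. Debus, C. Riener, *Symmetric nonnegative functions, the tropical Vandermonde cell and superdominance of power sums*, arXiv:2408.04616.

[AGS19] X. Allamigeon, S. Gaubert, M. Skomra, *The tropical analogue of the Helton–Nie conjecture is true*, J. Symbolic Comput. 91 (2019), 129–148.

[AGS20] X. Allamigeon, S. Gaubert, M. Skomra, *Tropical spectrahedra*, Discrete Comput. Geom. 63 (2020), 507–548.

[Ale] D. Alessandrini, *Logarithmic limit sets of real semi-algebraic sets*, Adv. Geom. 13 (2013), 155–190.

[BK] L. Baldi, M. Kummer, *A note on bounded ratios*, arXiv:2609.03934.

[BR] G. Blekherman, A. Raymond, *A path forward: tropicalization in extremal combinatorics*, arXiv:2108.06377.

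[BRST] G. Blekherman, A. Raymond, M. Singh, R. R. Thomas, *Tropicalization of graph profiles*, arXiv:2004.05207.

[BRSVY] G. Blekherman, F. Rincón, R. Sinn, C. Vinzant, J. Yu, *Moments, sums of squares, and tropicalization*, arXiv:2203.06291; J. Lond. Math. Soc. 112 (2025), no. 4, article 70311.

[DNT] M. Dressler, H. Naumann, T. Theobald, *The dual cone of sums of non-negative circuit polynomials*, arXiv:1809.07648.

[HLS] C. Hill, S. Lamboglia, F. Pasley Simon, *Tropical convex hulls of polyhedral sets*, arXiv:1912.01253.

[JSY] P. Jell, C. Scheiderer, J. Yu, *Real tropicalization and analytification of semialgebraic sets*, Int. Math. Res. Not. 2022, no. 2, 928–958.

[LS] G. Loho, B. Smith, *Face posets of tropical polyhedra and monomial ideals*, arXiv:1909.01236.

[MNT] R. Murray, H. Naumann, T. Theobald, *Sublinear circuits and the constrained signomial nonnegativity problem*, arXiv:2006.06811.

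[Yu] J. Yu, *Tropicalizing the positive semidefinite cone*, arXiv:1309.6011.
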